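\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Avoiding Forbidden Subpaths without Replicating Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem, due to Ahmed and Lubiw, of finding shortest
paths that avoid $k$ forbidden subpaths of total size $L$, when a
forbidden subpath is revealed only by trying a path that contains it.
Their main theorem gives $O(kn\log n+km)$ time and $O(n+m+L)$ space by
repeated vertex replication. We give an algorithm that never changes
the graph and whose correctness follows from one invariant. It takes
$O(kn\log(kn)+km)$ time and $O(n+m+L)$ space. These are their bounds
whenever $k$ is polynomial in $n$; for larger $k$ an extra term may
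remain. We also show that the replication algorithm, as published,
does not achieve its stated bounds. Our main idea is to sort paths
from right to left, cut the order into intervals, and run Dijkstra's
algorithm on the intervals.
\end{abstract}

\section{Introduction}

Let $G$ be a weighted directed graph, and let $X$ be a hidden set of
forbidden paths in $G$, called \emph{exceptions}. We want a shortest
path from $s$ to $t$, not necessarily simple, that has no exception as
a subpath. Ahmed and Lubiw~\cite{AL} introduced this problem. Their
main theorem states that it can be solved in $O(kn\log n+km)$ time and
$O(n+m+L)$ space. Here $G$ has $n$ vertices, $m$ edges and maximum
degree $d$, and there are $k\ge1$ exceptions with $L$ vertices in
total.

This paper gives a short proof that the problem can be solved, for all
destinations at once, in $O(n+m+L)$ space and
\[
  O\bigl((n+L)\log(n+L)+m+\min\{km,dL\}\bigr)
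\]
time. At most $k$ of the paths that we try fail. The time is
$O(kn\log n+km)$ if $k\le n^{O(1)}$, or if $m\ge n\log k$, or if every
exception has $O(\sqrt n)$ vertices.

We fall short of the claims of~\cite{AL} in two respects. First,
outside these three cases we prove only $O(kn\log(kn)+km)$ time, which
is the bound stated in~\cite{AL} for an explicitly given $X$. Second,
we try up to $n+2L$ paths that succeed, whereas their first algorithm
is meant to try $k+1$ paths in all. Sec.~\ref{sec:ext} attains $k+1$
at a higher running time. The argument of~\cite{AL} does not establish
either of the stronger claims, as an example in
Sec.~\ref{sec:related} shows.

The difficulty with vertex replication is that it also copies the
exceptions that have not yet been found. We copy nothing. We divide
the paths from $s$ into classes according to how they end, and keep
one shortest path from each class. A new exception only splits
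classes, and a path that was shortest in its class is still shortest
in the smaller class. So no path that we keep is ever revised.

\subsection{Motivation}

The problem comes from optical networks~\cite{AL}. A signal can fail
on a route although it survives every proper part of that route, and
the practical way to find out is to send it. A routing algorithm
should therefore learn from each failure, and should never fail twice
for the same reason. In our algorithm this property is immediate.

\subsection{Preliminaries}

Edge lengths are positive. A \emph{path} is a sequence of vertices in
which consecutive vertices are joined by edges; repetitions are
allowed. An \emph{$s$-path} is a path that starts at $s$, and $Pv$
denotes $P$ followed by the vertex $v$. As in~\cite{AL}, exceptions
are simple paths with at least one edge. A path is \emph{avoiding} if
it contains no exception.

To \emph{try} a path is to submit it to an oracle. The oracle either
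confirms that the path is avoiding or returns an exception contained
in it, which then becomes \emph{known}. We do not need the assumption
of~\cite{AL} that this exception ends earliest. Paths are stored and
submitted as nodes of a tree with parent pointers. We pay for reading
the oracle's answer, but not for the oracle's own work.

We use the following standard structures, each of which takes linear
space for $N$ items.
\begin{itemize}
\item A Fibonacci heap supports insertion, find-min and decrease-key
  in $O(1)$ amortized time, and deletion in $O(\log N)$ amortized
  time~\cite[Ch.~20]{CLRS}.
\item A red-black tree supports updates and searches in $O(\log N)$
  time. Augmented with subtree minima, it finds the least value in a
  range of keys in the same time. As an \emph{interval tree}, it finds
  in the same time a stored interval containing a given point, if
  there is one~\cite[Ch.~14]{CLRS}.
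\item An \emph{order-maintenance list} inserts an item next to a given
  one, and tells which of two items comes first, in $O(1)$
  time~\cite{DS}.
\end{itemize}

\subsection{Related work}\label{sec:related}

For known $X$, Villeneuve and Desaulniers~\cite{VD} combine $G$ with
the Aho--Corasick automaton~\cite{AC} of $X$. They use
$O((n+L)\log(n+L)+m+dL)$ time and $O(n+m+dL)$ space. Di Puglia
Pugliese and Guerriero~\cite{DG} give dynamic programming algorithms.
Our classes refine the states of that automaton, and keeping one path
per state is the principle behind~\cite{VD}.

We borrow three further ideas. Trying paths inside Dijkstra's loop is
from the second algorithm of Ahmed and Lubiw~\cite[Sec.~4]{AL}.
Belazzougui~\cite{B} sorts the Aho--Corasick states from right to
left, and the fact that appending a symbol preserves this order also
underlies Wheeler graphs~\cite{GMS}. Comparing long strings in
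constant time through an order-maintenance list is a technique of
Amir et al.~\cite{Amir}.

We now explain why we do not analyze the algorithm of~\cite{AL}. For
$r\ge2$ and $1\le i,j\le r$, take edges $(s,a)$, $(z_j,a)$ and
$(b_i,t)$ of length $1$, edges $(s,z_j)$ of length $j$, and edges
$(a,b_i)$ of length $(r+1)i$. The $k=3r-2$ exceptions are
\[
  (s,a,b_i)\ \ (i\le r),\qquad
  (s,z_j,a)\ \ (j<r),\qquad
  (a,b_i,t)\ \ (i<r).
\]
There are $r(r+1)$ paths from $s$ to $t$. In order of length they are,
for $i=1,\dots,r$, the path $(s,a,b_i,t)$ and then the paths
$(s,z_j,a,b_i,t)$ for $j=1,\dots,r$. Only the last is avoiding.

When $(s,a,b_i,t)$ fails, their algorithm creates a replica $a_i$ of
$a$, which is entered from every $z_j$ and leads only to $b_i$. A
subsequent failure on $(s,z_j,a_i)$ removes the edge $(z_j,a_i)$. It
leaves $(z_j,a)$, which is later copied to $a_{i+1}$. Thus each
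failure eliminates only the path just tried, and there are
$r(r+1)-1>k$ failures. Each of them causes a scan of the $r$ edges
into $t$, so the time is $\Omega(r^3)$, while the stated bound is
$O(r^2\log r)$. The analysis in~\cite[Sec.~3.3]{AL} additionally
deletes the edges into $a$ after its first replication. With that
step, $a_r$ has no incoming edge and the only solution is lost. The
cause in both cases is that an old vertex can be replicated again.

\section{Algorithm for shortest paths from $s$}

We maintain a partition of the $s$-paths that do not end with a known
exception. Its classes, called \emph{cells}, are defined in
Sec.~\ref{sec:cells}; initially there is one for each last vertex. We
also maintain a tree $T$ of \emph{accepted} $s$-paths. A cell is
\emph{empty} if it contains no accepted path. A \emph{candidate} is a
path $Wv$, with $W\in T$, that lies in an empty cell.

\medskip
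\begin{algorithm}[H]
  let $T=\{(s)\}$\;
  \While{there is a candidate}{
    try a shortest candidate $P$\;
    \eIf{$P$ is avoiding}{add $P$ to $T$\;}
        {update the cells for the exception returned\;}
  }
  for each vertex $v$, output the first accepted path to $v$, if any\;
\end{algorithm}
\medskip

For example, let the edges be $(s,a)$, $(s,c)$, $(c,a)$ and $(a,t)$,
all of length $1$, and let $(s,a,t)$ be forbidden. We accept $(s,a)$
and $(s,c)$. The path $(s,c,a)$ is not a candidate, because it shares
a cell with $(s,a)$. Next $(s,a,t)$ fails, and the paths that end with
$(s,a)$ are separated from the other paths to $a$. Now $(s,c,a)$ lies
in an empty cell. We accept it, and then we accept $(s,c,a,t)$.

\subsection{Forming the cells}\label{sec:cells}

Number the vertices $1,\dots,n$, and add three \emph{markers}, ordered
so that $\bot<\#<1<\dots<n<\top$. A \emph{word} is a marker followed
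by zero or more vertices. We identify an $s$-path $P$ with the word
$\#P$. Two words are compared at their first difference, reading from
the right. No word is a proper suffix of another, so this is a total
order. For words $\alpha,\beta$ and vertices $u,v$,
\begin{equation}\label{eq:order}
  \alpha u<\beta v
  \quad\Longleftrightarrow\quad
  u<v,\ \text{ or }\ u=v\text{ and }\alpha<\beta .
\end{equation}
For a path $p$, let $I(p)$ be the open interval $(\bot p,\top p)$. An
$s$-path lies in $I(p)$ exactly when it ends with $p$.

The \emph{cuts} are the words $\bot p$ and $\top p$, where $p$ is a
single vertex or a nonempty prefix of a known exception, possibly the
whole exception. Deleting the last vertex of a cut leaves a cut or a
marker. A \emph{cell} is an open interval between consecutive cuts
that lies inside some $I(v)$, and inside no $I(x)$ with $x$ a known
exception. Hence an $s$-path lies in a cell exactly when it does not
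end with a known exception.

\subsection{Finding a shortest candidate}\label{sec:impl}

The empty cells are kept in a Fibonacci heap. Each stores its shortest
candidate, whose length is its key; the key is $\infty$ if there is no
candidate. A red-black tree lists all the cells in order.

Let $S$ consist of the markers, the cuts and the accepted paths. A
member of $S$ other than a marker is stored as its last vertex and a
pointer to the rest, which is again in $S$. We keep $S$ sorted in an
order-maintenance list and in a red-black tree. By~\eqref{eq:order}, a
new word $\alpha v$ with $\alpha\in S$ can be compared with any member
of $S$ in constant time, so it can be inserted in logarithmic time.
Using subtree minima, the tree also finds the shortest accepted path
between two given cuts.

Let $C=(\alpha v,\beta v)$ be a cell and let $(u,v)$ be an edge.
By~\eqref{eq:order}, an $s$-path $W$ to $u$ has $Wv\in C$ exactly when
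$W\in(\alpha,\beta)\cap I(u)$. If this intersection is nonempty, it is
an interval between two cuts, and we call it a \emph{source} of $C$.
The source is \emph{partial} if $u$ is the last symbol of $\alpha$ or
of $\beta$. Otherwise it is all of $I(u)$, and we call it
\emph{whole}. A cell has at most two partial sources. Since cells are
disjoint, an edge gives a whole source to at most one cell.

When an empty cell $C$ is created, we \emph{open} it. To compute its
key we take the shortest accepted path in each source. For a whole
source $I(u)$ this is the first accepted path to $u$, if any, and for
a partial source we use a range query. We insert $C$ in the heap, put
its partial sources in a common interval tree, and make the edges of
its whole sources point to $C$. To \emph{close} $C$ is to remove these
entries. Initially we open $I(v)$ for all $v\ne s$. The two outcomes
of a trial are handled as follows.

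\begin{itemize}
\item \emph{A path $P$ to $u$ is accepted.} Close its cell and insert
  $P$ in $S$. If $P$ is the first accepted path to $u$, follow the
  pointers on the edges leaving $u$. In any case, find and delete all
  sources in the interval tree that contain $P$. For each cell reached
  in either way, decrease its key if the extension of $P$ into it is
  shorter than the stored candidate.
\item \emph{An exception $x$ is returned.} Insert the new cuts of $x$
  in $S$, shortest first. Each splits the cell containing it, if any,
  into two. Close the old cell if it was empty, and open the new cells
  that are empty. Finally, close and discard the cells inside $I(x)$.
\end{itemize}

\section{Correctness and analysis}

\subsection{Justifying the cells}

The only property of the order needed for correctness is that paths in
the same cell stay together when they are extended.

\begin{lemma}\label{lem:together}
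If $s$-paths $W$ and $Q$ lie in the same cell, and $Qv$ is a path that
lies in a cell, then $Wv$ is a path in the cell of $Qv$.
\end{lemma}

\begin{proof}
The paths $W$ and $Q$ end at the same vertex, so $Wv$ is a path.
By~\eqref{eq:order}, a cut between $Wv$ and $Qv$ would have the form
$\gamma v$ with $\gamma$ between $W$ and $Q$. Then $\gamma$ ends in a
vertex and is itself a cut, which is impossible.
\end{proof}

\begin{lemma}\label{lem:invariant}
Before and after every iteration:
\begin{enumerate}
\item[(a)] every accepted path is a shortest avoiding $s$-path in its
  cell;
\item[(b)] if an avoiding $s$-path $R$ lies in an empty cell, then
  some candidate is no longer than $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
First we show that (a) implies (b). Every prefix of $R$ is avoiding,
and so lies in a cell. The prefix $(s)$ is accepted, so the first
prefix that lies in an empty cell has the form $Qv$. By (a), the cell
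of $Q$ contains an accepted path $W$ no longer than $Q$. By
Lemma~\ref{lem:together}, $Wv$ lies in the empty cell of $Qv$. Thus
$Wv$ is a candidate no longer than $R$.

Statement (a) holds initially. An acceptance preserves it by (b),
because we accept a shortest candidate. A failure preserves it because
accepted paths are avoiding and their cells only shrink.
\end{proof}

\subsection{Justifying the keys}

\begin{lemma}\label{lem:final}
Let $J$ be an interval between two current cuts. As soon as a further
path $P\in J$ is accepted, $T$ contains a shortest avoiding $s$-path
in $J$.
\end{lemma}

\begin{proof}
Let $R\in J$ be an avoiding $s$-path, and consider its cell just
before $P$ is accepted. This cell lies in $J$. By
Lemma~\ref{lem:invariant}, either it contains an accepted path no
longer than $R$, or it is empty and $P$ is no longer than $R$.
\end{proof}

Taking $J=I(v)$ shows that the first accepted path to $v$ is a
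shortest avoiding path to $v$; for $v=s$ this is trivial. The lemma
also justifies Sec.~\ref{sec:impl}. A key is correct when its cell is
opened. Afterwards it changes only if a path is accepted in one of the
sources and is shorter than all paths accepted there before. For a
whole source $I(u)$, only the first accepted path to $u$ can do this.
For a partial source, only the first path accepted in it after the
opening can do this. The algorithm handles both events.

\subsection{Counting queries, time and space}

\begin{theorem}\label{thm:main}
The algorithm finds a shortest avoiding path from $s$ to every vertex
that has one. It makes at most $k$ failed and $n+2L$ successful
queries, and takes $O(n+m+L)$ space and
\[
  O\bigl((n+L)\log(n+L)+m+\min\{km,dL\}\bigr)
  \subseteq O(kn\log(kn)+km)
\]
time. The time is $O(kn\log n+km)$ if $k\le n^{O(1)}$, or
$m\ge n\log k$, or every exception has $O(\sqrt n)$ vertices.
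\end{theorem}

\begin{proof}
If a candidate $Wv$ fails, the exception returned is a suffix of it,
because $W$ is avoiding. This exception is new, because $Wv$ lies in a
cell. So there are at most $k$ failures.

Let $k_v\le k$ be the number of exceptions through $v$, so that
$\sum_v k_v=L$. Exceptions are simple, so each adds at most two cuts
inside $I(v)$. Hence $I(v)$ holds at most $1+2k_v$ cells at any time,
and at most $1+4k_v$ cells are ever created in it. Accepted paths lie
in distinct cells, so $|T|\le n+2L$ and the algorithm stops. At that
point there is no candidate. By Lemma~\ref{lem:invariant}(b), every
vertex that has an avoiding path from $s$ then has an accepted path,
and the first one is shortest by Lemma~\ref{lem:final}.

There are $O(n+L)$ words, cells and partial sources in total. Each is
stored in constant space and accounts for $O(1)$ operations on the
heap and the trees, at $O(\log(n+L))$ amortized time each. The edge
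pointers take $O(m)$ space. Each edge is scanned once from its tail,
causing at most one decrease-key. An edge into $v$ is also scanned
whenever a cell in $I(v)$ is opened or closed. These scans cost
\[
  O\Bigl(\sum_v(1+4k_v)\,\mathrm{indeg}(v)\Bigr)
  =O(m+\min\{km,dL\}).
\]
This proves the space bound and the first time bound.

The second time bound follows from $L\le kn$, and it gives the first
two special cases. If every exception has at most $h=O(\sqrt n)$
vertices, then $k\le hn^h$ and $L\le kh$. So
$L\log(n+L)=O(kh^2\log n)=O(kn\log n)$, and also
$n\log(n+L)=O(kn\log n)$.
\end{proof}

\section{Extensions}\label{sec:ext}

Theorem~\ref{thm:main} already covers two extensions stated
in~\cite{AL}. It handles all destinations, and for an oracle that
returns an arbitrary exception it gives
$O((n+L)\log(n+L)+m+dL)$ time for every $k$. We add two more. The
first removes the term $dL$ from the bounds of~\cite{VD}.

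\begin{theorem}\label{thm:known}
If $X$ is given, shortest avoiding paths from $s$ to all vertices can
be computed in $O(m+(n+L)\log(n+L))$ time and $O(n+m+L)$ space.
\end{theorem}

\begin{proof}
Insert all the cuts first, find the cells in one sweep, and open the
empty ones. Every candidate is now avoiding, so no oracle is needed
and no cell is split. Bucket-sort the edges into each vertex by their
tails. The edges that give sources to a cell are then consecutive, and
binary search locates them. So opening or closing a cell costs
$O(\log(n+L))$ plus its number of whole sources. There are at most $m$
whole sources in all.
\end{proof}

The second is the usual constraint generation loop.

\begin{theorem}
A shortest avoiding $s$-$t$ path can be found with at most $k+1$
queries, in $O(km+k(n+L)\log(n+L))$ time and $O(n+m+L)$ space.
\end{theorem}

\begin{proof}
Use Theorem~\ref{thm:known} to find a shortest $s$-$t$ path that
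avoids the known exceptions, and stop if there is none. Try this path.
If it succeeds, it is optimal. Otherwise it reveals a new exception,
and we repeat.
\end{proof}

\section{Conclusion}

Keeping one path per interval of the right-to-left order replaces the
copies of vertices, paths and exceptions in~\cite{AL} by the invariant
of Lemma~\ref{lem:invariant}. Two questions remain open. Can
$\log(kn)$ be replaced by $\log n$ for a sparse graph with
superpolynomially many long exceptions? Can the running time of
Theorem~\ref{thm:main} be achieved with only $k+1$ queries?

\end{document}
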